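\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\pt}{\partial_\theta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Macroscopic fluctuations of the Vicsek model]{Macroscopic fluctuation theory for the Vicsek model and its breakdown at the flocking threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
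We study $N$ self-propelled particles which align with their neighbours with strength $K$, in a joint limit of large $N$, small persistence length $\ve$ and much smaller interaction radius. For every $K$ below the flocking threshold $2$ we prove a full Large Deviation Principle (LDP) for the density and the current, with the rate function of the Macroscopic Fluctuation Theory (MFT), and an LDP for the stationary state with an explicit free energy. The mean number of neighbours may stay bounded. For every $K>2$, with many neighbours, we prove that the theory collapses: the dynamical rate function vanishes identically, because neutral sound waves carry any prescribed current at negligible cost.
\end{abstract}

\maketitle

\section{Introduction}

We consider the continuous time version of the model of Vicsek et al.\ \cite{Vicsek}. Particle $i\in\{1,\dots,N\}$ has a position $q_i$ in the torus $\TT=\mathbb R^2/\mathbb Z^2$ and a heading $e(\theta_i)=(\cos\theta_i,\sin\theta_i)$. In the diffusive time scale,
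\begin{equation}\label{model}
\begin{cases}
dq_i=\ve^{-1}e(\theta_i)\,dt,\\
d\theta_i=\ve^{-2}b_i\,dt+\sqrt2\,\ve^{-1}dW_i,
\end{cases}
\qquad b_i=\frac{K}{\mc N_i}\sum_{j\in\mc V_i}\sin(\theta_j-\theta_i).
\end{equation}
Here $K\ge0$, the $W_i$ are independent Brownian motions, $\mc V_i=\{j:|q_i-q_j|\le R\}$ and $\mc N_i=\#\mc V_i$. The noise is degenerate, the dynamics is not reversible, and no formula is known for the invariant measure.

The MFT \cite{MFT} predicts that a diffusive system follows a density $\rho$ and a current $j$ with probability
\begin{equation}\label{mft}
\exp\Big(-\frac N4\int_0^T\!\!\int\frac{|j+D(\rho)\nabla\rho|^2}{\sigma(\rho)}\,dq\,dt\Big).
\end{equation}
The classical proofs, starting with \cite{KOV}, use explicit invariant measures. In active matter, exact hydrodynamics and MFT have been obtained for lattice gases whose motion is dominated by a symmetric exclusion process \cite{KEBT,Erignoux,ARKL}. For aligning particles off lattice, the derivations of fluctuating hydrodynamics that we know are formal \cite{BCMP,FBNB}. Rigorous work has mainly concerned the deterministic kinetic equation; see \cite{FL,GH,BF}.

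Our starting point is the paper of Barr\'e, Bernardin, Ch\'etrite, Chopra and Mariani \cite{BBCCM}, whose leading example is \eqref{model}. They take the Dawson--G\"artner functional \cite{DG} which describes the limit $N\to\infty$, set $R=0$ in it, and obtain \eqref{mft} as its $\Gamma$-limit when $\ve\to0$. Their liminf inequality is shown for sequences with an expansion in powers of $\ve$. They also need a unique equilibrium of the angular dynamics, which they check for weak interaction, and they ask what happens without uniqueness. For \eqref{model} with many neighbours, uniqueness is lost at $K=2$, where the flocking equilibria appear \cite{FL}.

In this paper we work with the particle system itself, on both sides of this threshold.

For all $K<2$ we prove \eqref{mft} as a full LDP (Theorem \ref{T1}), and we identify the rate function of the non-equilibrium stationary state (Theorem \ref{T2}). The limits in $N$, $R$ and $\ve$ are taken together, and the system need not be of mean field type. When the mean number of neighbours stays bounded, $D$ and $\sigma$ are explicit nonlinear functions. When it diverges, they are the coefficients of \cite{BBCCM}.

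For all $K>2$, and many neighbours, we show that the dynamical cost at speed $N$ disappears (Theorem \ref{T3}). From isotropic initial data, every history of density and current costs only the entropy of its initial profile. From a flock, any finite sequence of density profiles is visited with probability at least $e^{-CN\ve}$.

The main restriction is that we assume $R\le\ve^p$, where $p$ is a large absolute constant which we do not optimize.

\subsection{Plan}
Section \ref{S2} introduces the scaling and a controlled kinetic equation. The results are stated in Section \ref{S3}. Section \ref{S4} is deterministic and computes the limit of the kinetic cost. Section \ref{S5} transfers this to the particles and proves the theorems. Open questions and two appendices follow.

\section{From the particles to a controlled kinetic equation}\label{S2}

\subsection{Scaling and notation}
Throughout, $\ve=\ve_N$ and $R=R_N$ satisfy
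\begin{equation}\label{scal}
\ve\to0,\qquad R\le\ve^p,\qquad \lambda_N:=\pi R^2N\to\lambda\in(0,\infty].
\end{equation}
The absolute constant $p$ is fixed in Section \ref{S51}. Estimates are meant for large $N$, and constants $c,C$ do not depend on $N$.

We write $z=(q,\theta)$, $dz=dq\,d\theta/2\pi$ and $e^\perp=\pt e$. The angular average is $\av\cdot$, and $\nabla,\Delta$ act on $q$. Relative entropy is denoted by $H(\cdot|\cdot)$, and $\Ent(f)=\int f\log f$. For $f(z)\ge0$ we set $\rho_f=\av f$ and $m_f=\av{ef}$.

\subsection{Effective alignment}
If $n$ is a Poisson variable of mean $x$, then $\EE[n/(n+1)]=\chi(x)$, where
\[
\chi(x)=1-\frac{1-e^{-x}}x=x\int_0^1(1-y)e^{-xy}dy .
\]
A particle in a Poisson cloud of intensity $Nf$ therefore feels the mean torque
\begin{equation}\label{bf}
b[f]=\kappa_N(\rho_f)\,\frac{m_f\cdot e^\perp}{\rho_f},\qquad \kappa_N(\rho)=K\chi(\lambda_N\rho),
\end{equation}
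with $b[f]=0$ where $\rho_f=0$. Poisson averages of this kind are used, under a molecular chaos hypothesis, in \cite{Ihle,Add}. We put $\kappa(\rho)=K\chi(\lambda\rho)$, with $\kappa\equiv K$ if $\lambda=\infty$.

We have $0\le\chi\le1$, $0\le x\chi'(x)\le1$ and $|m_f|\le\rho_f$. Hence $|b[f]|\le K$, and the derivative of $b$ at $f$ in a direction $g$ is at most $3K\av{|g|}/\rho_f$. Integration along a segment gives
\begin{equation}\label{lip}
\|fb[f]-f'b[f']\|_1+\|f\,(b[f]-b[f'])\|_1\le C\|f-f'\|_1\qquad(f,f'\ge0).
\end{equation}

\subsection{Controlled kinetic equation}
The residual of the kinetic equation is
\[
\mc R[f]=\ve^2\partial_tf+\ve\, e\cdot\nabla f-\pt^2f+\pt(f\,b[f]).
\]

\begin{definition}
A pair $(f,u)$ is \emph{admissible} on a time interval if $f_t$ is a probability density, $C^2$ in $z$ and absolutely continuous in $t$, with $\ve^p\le f\le\ve^{-p}$ and $|\nabla f|\le\ve^{-p}$, and if
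\begin{equation}\label{kin}
\mc R[f]=-\ve\,\pt(fu)+s,\qquad\iint|s|\,dz\,dt\le\ve^{20}.
\end{equation}
Its \emph{cost} and its \emph{dissipation} on a subinterval $I$ are
\[
\mc C_I(f,u)=\frac14\int_I\!\int fu^2,\qquad
\mc D_I=\int_I\!\int\Big(\frac{(\pt f)^2}{\ve^2f}+fu^2\Big).
\]
We omit $I$ when it is the whole interval.
\end{definition}

When $\kappa_N$ is replaced by $K$ and $s=0$, the infimum of $\mc C(f,u)$ over $u$ is the functional $\mc I^\ve_T(f)$ of \cite{BBCCM}.

\subsection{Transport coefficients}
For an admissible pair set
\[
\rho=\rho_f,\qquad j=m_f/\ve,\qquad \mathsf S=\av{(e\otimes e-\tfrac12\mathrm{Id})f},\qquad w=\av{e^\perp fu}.
\]
Averaging \eqref{kin} against $1$ and against $e$ gives the exact identities
\begin{align}
\partial_t\rho+\nabla\cdot j&=\ve^{-2}\av s,\label{m0}\\
\nabla\rho+(2-\kappa_N(\rho))j-2w&=-2\ve^2\partial_tj-2\nabla\cdot\mathsf S-2\kappa_N(\rho)\,\mathsf Sj/\rho+2\ve^{-1}\av{es}.\label{m1}
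\end{align}
If the right hand side of \eqref{m1} is negligible, one is led to \eqref{mft} with
\begin{equation}\label{coef}
D(\rho)=\frac1{2-\kappa(\rho)},\qquad\sigma(\rho)=\frac{2\rho}{(2-\kappa(\rho))^2}.
\end{equation}
The decisive term is $\mathsf Sj/\rho$. We will show that it vanishes in the limit if $K<2$, and that its average can be prescribed freely if $K>2$.

\section{Main results}\label{S3}

\subsection{Path space and rate functions}
Fix $T>0$. Let $\mc P$ be the set of probability measures on $\TT$, whose weak topology is induced by the $H^{-3}$ norm. Let $\mc E$ be the set of continuous paths $x=(\pi,J):[0,T]\to\mc P\times H^{-3}(\TT;\mathbb R^2)$ such that $J_0=0$ and $\pi_t-\pi_0+\nabla\cdot J_t=0$. It carries the uniform $H^{-3}$ distance. The empirical path $x^N=(\pi^N,J^N)\in\mc E$ is
\[
\pi^N_t=\frac1N\sum_i\delta_{q_i(t)},\qquad J^N_t=\frac1{N\ve}\sum_i\int_0^te(\theta_i(r))\,\delta_{q_i(r)}\,dr .
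\]

Let $K<2$. Suppose that $\pi_t=\rho_t\,dq$ for a.e.\ $t$ and $J_t=\int_0^tj_r\,dr$, where $j$ and $\nabla\rho$ are functions with $\iint(|j|^2+|\nabla\rho|^2)/\rho<\infty$ (and $0/0=0$). We then define
\[
\mc A(x)=\frac14\int_0^T\!\!\int\frac{|j+D(\rho)\nabla\rho|^2}{\sigma(\rho)}=\frac18\int_0^T\!\!\int\frac{|\nabla\rho+(2-\kappa(\rho))j|^2}{\rho}.
\]
For all other paths $\mc A(x)=\infty$. The free energy is
\[
V(\rho\,dq)=\int\Phi(\rho)\,dq,\qquad\Phi''(\rho)=\frac{D(\rho)}{\sigma(\rho)}=\frac{2-\kappa(\rho)}{2\rho},\quad\Phi(1)=\Phi'(1)=0,
\]
and $V=\infty$ on measures without a density. It is convex and lower semicontinuous, and $(1-K/2)\Ent\le V\le\Ent$.

\subsection{Statement of the results}
The law $\PP$ of \eqref{model} is defined by Girsanov's formula from the law $\PP^0$ of the free system ($K=0$) with the same initial distribution. We fix a continuous positive probability density $\bar\rho$ on $\TT$.

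\begin{Theorem}\label{T1}
Assume \eqref{scal} and $K<2$. Let the particles be initially independent with law $\bar\rho(q)\,dz$. Then $x^N$ satisfies the LDP in $\mc E$ with speed $N$ and good rate function
\[
I(x)=H(\pi_0|\bar\rho)+\mc A(x).
\]
\end{Theorem}

Invariant measures exist for each $N$. Indeed the state space is compact and the free semigroup is strong Feller. The interacting one is also strong Feller, because the two transition kernels are uniformly close in total variation for small times.

\begin{Theorem}\label{T2}
Assume \eqref{scal} and $K<2$. Let $\nu_N$ be any invariant probability measure of \eqref{model}. Under $\nu_N$ the empirical density satisfies the LDP in $\mc P$ with speed $N$ and rate function $V$. For $\lambda=\infty$, this is $V(\rho)=(1-K/2)\int\rho\log\rho$.
\end{Theorem}

For $K>2$ there is $c_1\in(0,1)$ such that the angular density $G\propto\exp(Kc_1\cos\theta)$, $\av G=1$, satisfies $\av{G\cos\theta}=c_1$ \cite{FL}. This is the flocking equilibrium.

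\begin{Theorem}\label{T3}
Assume \eqref{scal}, $\lambda_N\ge\ve^{-2}$ and $K>2$.
\begin{enumerate}
\item Let the particles be initially independent with law $\bar\rho(q)\,dz$. For every open $O\subset\mc E$,
\[
\liminf_{N\to\infty}\frac1N\log\PP(x^N\in O)\ge-\inf_{x\in O}H(\pi_0|\bar\rho),
\]
and the matching upper bound holds for compact sets. Thus $x^N$ satisfies a weak LDP whose dynamical rate function is identically zero.
\item Let the particles be initially independent with law $G(\theta)\,dz$. For all $0<t_1<\dots<t_n\le T$ and all non-empty open sets $O_1,\dots,O_n\subset\mc P$, there is $C$ such that, for large $N$,
\[
\PP\big(\pi^N_{t_1}\in O_1,\dots,\pi^N_{t_n}\in O_n\big)\ge e^{-CN\ve}.
\]
\end{enumerate}
\end{Theorem}

\section{The limit of the kinetic cost}\label{S4}

\subsection{A priori estimates below the threshold}
For a positive function $f$ of $\theta$,
\begin{equation}\label{fish}
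2|m_f|^2\le\rho_f\av{(\pt f)^2/f},\qquad\sup_\theta|f-\rho_f|^2\le C\rho_f\av{(\pt f)^2/f}.
\end{equation}
The second bound is the Cauchy--Schwarz inequality. For the first, let $\gamma_n$ be the Fourier coefficients of $\sqrt f$. Then
\[
|m_f|\le2\sum_{n\ge0}|\gamma_n||\gamma_{n+1}|\le2\Big(\rho_f\sum_{n\ge1}|\gamma_n|^2\Big)^{1/2},\qquad\av{(\pt f)^2/f}=8\sum_{n\ge1}n^2|\gamma_n|^2 .
\]
The constant $2$ in \eqref{fish} is what allows us to reach the threshold.

\begin{lemma}\label{apriori}
Let $K<2$ and let $(f,u)$ be admissible on $I=[t,t']$. Then
\begin{equation}\label{ent}
\Ent(f_{t'})+c\,\mc D_I\le\Ent(f_t)+C\,\mc C_I+\ve^{17},
\end{equation}
where $c,C$ depend only on $K$. If $I$ has a fixed length and $d=(\mc D_I+\ve)^{1/2}$, then
\begin{align}
\int_I\|f_r-e^{a\Delta}\rho_r\|_1\,dr&\le Cd\,\big(\min(\sqrt a,1)+\sqrt\ve\big)\qquad(0<a\le\infty),\label{reg}\\
\int_I\Ent(f_r)\,dr&\le Cd.\label{ultra}
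\end{align}
\end{lemma}

\begin{proof}
Multiplying \eqref{kin} by $\log f$ gives
\[
\ve^2\frac d{dt}\Ent(f)=-\int\frac{(\pt f)^2}f+\int\kappa_N(\rho)\frac{|m_f|^2}\rho+\ve\int u\,\pt f+\int s\log f .
\]
By \eqref{fish} the second term is at most $\frac K2\int(\pt f)^2/f$. Young's inequality and $|\log f|\le p\log(1/\ve)$ yield \eqref{ent}.

For \eqref{reg}, let $\|\cdot\|$ be the $L^1$ norm in space and time. By \eqref{fish}, $\|j\|+\|w\|\le Cd$ and $\|\mathsf S\|+\|f-\rho\|\le C\ve d$. Since $|\mathsf S|\le\rho$, identity \eqref{m1} reads
\[
\nabla\rho=\mathsf G-2\ve^2\partial_tj-2\nabla\cdot\mathsf S,\qquad\|\mathsf G\|\le Cd .
\]
We discard the last $\ve$ units of time, whose contribution to \eqref{reg} is at most $2\ve\le2d\sqrt\ve$. For $0<r\le1$ put $\eta=\ve\sqrt r$, and let $\rho^\eta$ be the average of $\rho$ over the next $\eta$ units of time. The last identity and \eqref{m0} give respectively
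\[
\|\Delta e^{r\Delta}\rho^\eta\|\le Cd\Big(\frac{1+\ve^2/\eta}{\sqrt r}+\frac\ve r\Big),\qquad
\|\Delta e^{r\Delta}(\rho-\rho^\eta)\|\le\frac{Cd\,\eta}{r^{3/2}} .
\]
Hence $\|\Delta e^{r\Delta}\rho\|\le Cd(r^{-1/2}+\ve/r)$. For $r\le\ve^{2p+2}$ we use instead the bound $C\ve^{-p}r^{-1/2}$, which comes from $|\nabla f|\le\ve^{-p}$. For $r\ge1$ the decay of the heat semigroup gives $Cde^{-r}$. Integrating over $r\in(0,a)$ proves \eqref{reg}.

Finally,
\[
f\log f\le(f-1)_++\int_1^{\ve^{-p}}(f-L)_+\frac{dL}L ,
\]
and $e^{a\Delta}\rho\le C_0/a$ for $a\le1$. For $L\ge C_0$, estimate \eqref{reg} with $a=C_0/L$ gives $\|(f-L)_+\|\le Cd(L^{-1/2}+\sqrt\ve)$. For $1\le L\le C_0$ it gives $Cd$, with $a=\infty$. This proves \eqref{ultra}.
\end{proof}

\subsection{$\Gamma$-liminf}
We call $x[f]=(\rho_f,\int_0^tm_f/\ve)$ the macroscopic path of $f$.

\begin{proposition}\label{liminf}
Let $K<2$. Along a sequence $N\to\infty$, let $(f,u)$ be admissible on $[0,T]$ with $\Ent(f_0)+\mc C(f,u)$ bounded. Then a subsequence of $x[f]$ converges uniformly in $H^{-3}$ to some $x\in\mc E$, and along it
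\[
\mc A(x)\le\liminf\mc C(f,u),\qquad H(\pi_0|\bar\rho)\le\liminf H(f_0|\bar\rho).
\]
\end{proposition}

\begin{proof}
We mark the moments of $f$ by an index $N$. By \eqref{ent}, $\mc D$ is bounded. So is $\iint|j_N|^2/\rho_N$, by \eqref{fish}. Hence $\int_0^tj_N$ is uniformly $\frac12$-H\"older with values in $L^1$. Ascoli's theorem and \eqref{m0} give the limit $x\in\mc E$. The entropy bound follows from convexity and lower semicontinuity.

For each $a>0$, $e^{a\Delta}\rho_N$ converges uniformly. By \eqref{reg}, $f$ and $\rho_N$ therefore converge in $L^1$ to a function $\rho(t,q)$, which is the density of $\pi$. It follows that $\sqrt f$ and $\sqrt{\rho_N}$ converge to $\sqrt\rho$ in $L^2$, and that $\kappa_N(\rho_N)\sqrt{\rho_N}\to\kappa(\rho)\sqrt\rho$ in $L^2$.

Extract weak $L^2$ limits $\xi$ of $j_N/\sqrt{\rho_N}$ and $\upsilon$ of $\sqrt f\,u$. Then $J_t=\int_0^tj$ with $j=\sqrt\rho\,\xi$. By \eqref{fish}, $\mathsf S_N$ and $\mathsf S_Nj_N/\rho_N$ are $O(\ve)$ in $L^1$. So the right hand side of \eqref{m1} tends to zero as a distribution, and
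\[
\nabla\rho+(2-\kappa(\rho))j=2\sqrt\rho\,\av{e^\perp\upsilon}.
\]
In particular $\iint(|j|^2+|\nabla\rho|^2)/\rho<\infty$. Bessel's inequality $|\av{e^\perp\upsilon}|^2\le\frac12\av{\upsilon^2}$ gives $\mc A(x)\le\frac14\iint\upsilon^2\le\liminf\mc C(f,u)$.
\end{proof}

\subsection{$\Gamma$-limsup below the threshold}
A path in $\mc E$ is \emph{regular} if it is given by smooth $(\rho,j)$ with $\rho>0$.

\begin{lemma}\label{dense}
Every $x\in\mc E$ is a limit of regular paths $x^n$ with $\limsup H(\pi^n_0|\bar\rho)\le H(\pi_0|\bar\rho)$. If $K<2$ we can also require $\limsup\mc A(x^n)\le\mc A(x)$, and we have
\begin{equation}\label{chain}
V(\pi_T)\le V(\pi_0)+\mc A(x).
\end{equation}
\end{lemma}

\begin{proof}
First apply $e^{a\Delta}$ to $x$. This does not increase $\Ent(\pi_0)$ or $V(\pi_0)$, and $\int\log\bar\rho\,d\pi_0$ is continuous in $\pi_0$. Suppose that $\mc A(x)<\infty$, and let $\mathsf W=(|j|^2+|\nabla\rho|^2)/\rho$. By convexity, the integrand of $\mc A(e^{a\Delta}x)$ is at most $Ce^{a\Delta}\mathsf W$, which converges in $L^1$ to $C\mathsf W$. Along a sequence $a\to0$ the integrand converges a.e.\ to that of $\mc A(x)$. This holds by continuity where $\rho>0$, and by the domination where $\rho=0$. Hence $\mc A(e^{a\Delta}x)\to\mc A(x)$.

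For fixed $a$ the density is bounded below and continuous in time with values in every $C^k$. If $\mc A(x)<\infty$, the current lies in $L^2(0,T;C^k)$. Extend the path by constants outside $[0,T]$, mollify in time, and subtract the new $J_0$. All the functionals converge under this operation, and a diagonal choice gives $x^n$.

On a regular path, the inequality $|a+b|^2\ge4a\cdot b$ shows that the integrand of $\mc A$ is at least $\Phi''(\rho)\nabla\rho\cdot j$. The space integral of this is $\frac d{dt}V(\rho)$, which proves \eqref{chain} for $x^n$. The general case follows because $\limsup V(\pi_0^n)\le V(\pi_0)$ and $V$ is lower semicontinuous.
\end{proof}

\begin{definition}
A \emph{profile} is a sequence $g=g^N$ of time dependent probability densities on $[0,T]$, smooth in $z$, continuous and piecewise smooth in $t$, with the following properties. First, $c\le g\le C$ and $\av{\mc R[g]}=0$. Second, the control $v$ defined by
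\[
\ve\,\pt(gv)=-\mc R[g],\qquad\av{gv}=0,
\]
satisfies $|v|\le C$, and $|\nabla_zg|+|\nabla_zv|\le C\ve^{-2}$.
\end{definition}

The pair $(g,v)$ is then admissible, with $s=0$. Suppose that $g\to\rho(t,q)$ and $\ve^{-1}\mc R[g]\to e\cdot Y(t,q)$ uniformly. Then $gv\to e^\perp\cdot Y$, and therefore
\begin{equation}\label{costY}
\mc C(g,v)\to\frac18\iint\frac{|Y|^2}\rho .
\end{equation}

\begin{proposition}\label{limsup}
Let $K<2$ and let $x$ be regular. Then $g=\rho+2\ve\,j\cdot e$ is a profile, $x[g]=x$, and $\mc C(g,v)\to\mc A(x)$.
\end{proposition}

\begin{proof}
We have $m_g=\ve j$, so the continuity equation gives $\av{\mc R[g]}=0$. Moreover $\mc R[g]=\ve\,e\cdot(\nabla\rho+(2-\kappa_N(\rho))j)+O(\ve^2)$. Apply \eqref{costY}.
\end{proof}

\subsection{$\Gamma$-limsup above the threshold}
In the rest of Section \ref{S4} we assume $K>2$ and $\lambda_N\ge\ve^{-2}$. For densities bounded below we then have $\kappa_N=K+O(\ve^2)$. With $K$ in place of $\kappa_N$, the residual is exactly
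\begin{equation}\label{split}
\ve^2\partial_tg+\ve\,e\cdot\nabla g-\pt^2g-Ke\cdot m_g+\frac K{\rho_g}\,\pt\big((g-\rho_g)\,m_g\cdot e^\perp\big).
\end{equation}
Consider a plane wave $\psi(\theta)\exp(ik(q^1/\ve-ct/\ve^2))$, where $q^1$ is the first coordinate and $\psi$ is even. The linear part of \eqref{split} acts on it through
\[
L_{k,c}\psi=ik(\cos\theta-c)\psi-\psi''-K\cos\theta\,\av{\psi\cos\theta}.
\]

\begin{lemma}\label{hopf}
For every $K>2$ there are $k,c>0$ and a smooth even function $\psi_1$ such that
\[
L_{k,c}\psi_1=0,\qquad\av{\psi_1\cos\theta}=1,\qquad\gamma:=\frac K2\re\av{\psi_1\cos2\theta}>0,
\]
and such that $L_{2k,c}$ is invertible on smooth even functions.
\end{lemma}

The proof is in Appendix \ref{AB}. We use the self-interaction of these neutral waves to cancel a macroscopic defect. This idea is borrowed from convex integration \cite{DS}, where separating directions in time is also a known device \cite{CL}.

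\begin{proposition}\label{collapse}
Let $x$ be regular and $\delta>0$. There are a regular path $x'$ within distance $\delta$ of $x$, with the same initial density, and a profile $g$ such that
\[
x[g]\to x',\qquad g\to\rho'\ \text{uniformly},\qquad\limsup\mc C(g,v)\le\delta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one wave.} Let $(\rho,j)$ be regular, $A(t,q)$ smooth and real, and $n=(1,0)$. Choose $\xi\in2\pi\mathbb Z^2$ with $|\ve\xi-kn|\le C\ve$, and put $S=\xi\cdot q-kct/\ve^2$. The function $\phi=\re(\psi_1e^{iS})$ has $m_\phi=n\cos S$. Hence
\[
K\pt\big((\phi-\av\phi)\,m_\phi\cdot e^\perp\big)=\re(\Psi e^{2iS})+\re\Psi,\qquad\Psi=-\frac K2\pt\big((\psi_1-\av{\psi_1})\sin\theta\big).
\]
The function $\Psi$ is even and has mean zero, and $\av{\Psi\cos\theta}=\frac K4\av{\psi_1\cos2\theta}$. Thus $\re\Psi-\gamma\cos\theta$ contains only Fourier modes of order at least two. Let $\psi_0$ be its second primitive with only such modes, and let $\psi_2=-L_{2k,c}^{-1}\Psi$. With $A_1=\sqrt\ve A$ and $A_2=\ve A^2/\rho$, define
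\[
g^0=\rho+2\ve\,j\cdot e+A_2\psi_0+\sum_{l=1}^2A_l\re(\psi_le^{ilS}).
\]
Insert this in \eqref{split}. The term of order $\sqrt\ve$ vanishes because $L_{k,c}\psi_1=0$. At order $\ve$, the functions $\psi_2$ and $\psi_0$ cancel the quadratic term, except for $\gamma\cos\theta$. We obtain
\begin{equation}\label{res}
\mc R[g^0]=\ve\,e\cdot\Big(\nabla\rho+(2-K)j+\frac{\gamma A^2}\rho\,n\Big)+O(\ve^{3/2}).
\end{equation}

\emph{Step 2: exact conservation of mass.} Averaging the equations for $\psi_1$ and $\psi_2$ gives $\av{e\psi_l}=c\av{\psi_l}n$. Put
\[
Z=\ve n\sum_{l=1}^2\frac{A_l}{lk}\re\big(i\av{\psi_l}e^{ilS}\big),\qquad
g=g^0+(\rho-\nabla\cdot Z-\rho_{g^0})+2e\cdot(\ve j+\ve\partial_tZ-m_{g^0}).
\]
The leading terms cancel in both brackets. So $g-g^0=O(\ve^{3/2})$, and the same bound holds after applying $\ve\nabla$, $\ve^2\partial_t$ or $\pt$ any number of times. Hence $g$ also satisfies \eqref{res}. Now $\rho_g=\rho-\nabla\cdot Z$ and $m_g=\ve(j+\partial_tZ)$, so that $\av{\mc R[g]}=0$. Therefore $g$ is a profile, $g\to\rho$ uniformly, and $x[g]$ converges to the path $(\rho,j)$.

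The same construction works, after a rotation, for each of the four coordinate directions $n_1,\dots,n_4$. Waves whose amplitudes $A^{(1)},\dots,A^{(4)}$ have disjoint supports can be superposed without cross terms. The limiting cost is then \eqref{costY} with
\begin{equation}\label{Y}
Y=\nabla\rho+(2-K)j+\frac\gamma\rho\sum_\alpha(A^{(\alpha)})^2n_\alpha .
\end{equation}

\emph{Step 3: choice of the amplitudes.} For the given path $x$, write $-\nabla\rho-(2-K)j=\sum_\alpha y_\alpha n_\alpha$ with smooth $y_\alpha>0$. Take smooth $1$-periodic functions $\zeta_\alpha$ with disjoint supports and $\int_0^1\zeta_\alpha^2=1$. For $\eta>0$ set
\[
j'=j-\frac1{2-K}\sum_\alpha\big(\zeta_\alpha(t/\eta)^2-1\big)y_\alpha n_\alpha,\qquad\rho'_t=\rho_0-\nabla\cdot\int_0^tj' .
\]
An integration by parts in time shows that $\int_0^t(j'-j)$ and $\rho'-\rho$ are $O(\eta)$, with all their space derivatives. Apply Steps 1 and 2 to $(\rho',j')$ with $A^{(\alpha)}=\zeta_\alpha(t/\eta)(\rho'y_\alpha/\gamma)^{1/2}$. Then \eqref{Y} becomes $Y=\nabla(\rho'-\rho)=O(\eta)$. It remains to fix $\eta$ small.
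\end{proof}

\begin{remark}
The proof applies verbatim with $\kappa_N\equiv K$. So for every $K>2$ the $\Gamma$-limit of the functional $\mc I_T^\ve$ of \cite{BBCCM} is zero at every smooth positive isotropic path $\rho(t,q)$, even for the topology of uniform convergence. The recovery sequences have amplitude $\sqrt\ve$ and wavelength of order $\ve$. An expansion with $\ve$-independent coefficients does not detect them.
\end{remark}

\subsection{Steering a flock}

\begin{proposition}\label{steer}
Let $t_l$ and $O_l$ be as in Theorem \ref{T3}(2). There is a profile $g$ with $g_0=G$ and $\mc C(g,v)\le C\ve$, such that each $\rho_g(t_l)$ is an element of $O_l$ independent of $N$.
\end{proposition}

\begin{proof}
Use the time $r=t/\ve$ and take $g=\rho(r,q)\,G(\theta-\alpha(r,q))$, where
\begin{equation}\label{tr}
\partial_r\rho+c_1\nabla\cdot(\rho\,e(\alpha))=0 .
\end{equation}
Since $G$ is an equilibrium, $\mc R[g]=\ve(\partial_r+e\cdot\nabla)g+O(\ve^2)$. Its angular mean vanishes by \eqref{tr}. Thus $v=O(\ve)$ while $g=G$, and a fixed manoeuvre lasting a bounded $r$-time costs $O(\ve)$. It suffices to find, for each non-empty open $O\subset\mc P$, a manoeuvre which starts and ends at $(\rho,\alpha)=(1,0)$ and along which $\rho$ visits $O$.

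Choose a smooth positive $\rho^*\in O$. Interpolate smoothly from $1$ to $\rho^*$ by positive densities $\tilde\rho_r$, $0\le r\le r_0$, constant near both ends. The field $\mathsf w=-\tilde\rho^{-1}\nabla\Delta^{-1}\partial_r\tilde\rho$ transports $1$ to $\rho^*$. By slowing down we may assume that $|\mathsf w|\le c_1/2$ and $r_0\in2\pi\mathbb N$. Identify $\mathbb R^2$ with $\mathbb C$, put $\zeta=\mathsf w/c_1$, and for an integer $\omega$ define
\[
e(\alpha)=\frac{e^{i\omega r}+\zeta}{1+\bar\zeta e^{i\omega r}} .
\]
This is a unit vector. It equals $1$ at $r=0$ and $r=r_0$, and its mean over the fast phase is $\zeta$. By averaging, the flow of $c_1e(\alpha)$ converges uniformly to that of $\mathsf w$ as $\omega\to\infty$. Fix $\omega$ so that $\rho_{r_0}\in O$.

To return, turn all headings by $\pi$ at a rate independent of $q$. This translates $\rho$ by some vector $y$. Next use the headings $\alpha(r_0-r,q-y)+\pi$, which reverse the flow exactly and restore $\rho=1$. Finally turn all headings by $\pi$ again.
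\end{proof}

\section{Proof of the theorems}\label{S5}

We use the description of large deviations through relative entropy and controlled processes, as in \cite{BDF,Mariani}. Recall that
\begin{equation}\label{ei}
\EE_\QQ F\le H(\QQ|\PP)+\log\EE_\PP e^F,\qquad\QQ(B)\log\frac1{\PP(B)}\le H(\QQ|\PP)+1 .
\end{equation}
If $H(\QQ|\PP)<\infty$, Girsanov's theorem \cite{Leonard} provides adapted controls $u_i$ such that, under $\QQ$, \eqref{model} holds with $b_i+\ve u_i$ in place of $b_i$ and with new Brownian motions $\tilde W_i$. Moreover
\begin{equation}\label{gir}
H(\QQ|\PP)=H(\QQ_0|\PP_0)+\frac14\,\EE_\QQ\sum_i\int u_i^2\,dt,
\end{equation}
where $\QQ_0$ and $\PP_0$ are the initial laws.

\subsection{From controlled particles to admissible pairs}\label{S51}
The generator $\pt^2+e\cdot\nabla$ on $\mathbb R^3$ has bounded smooth coefficients and satisfies the parabolic H\"ormander condition uniformly. By \cite[Corollary 3.25]{KS}, its transition density from the origin and the first derivatives of this density are at most $Ct^{-C}e^{-|z|^2/Ct}$ for $t\le1$. Put $\tau=\ve^{80}$. By Euclidean symmetry, scaling and periodization, there is an absolute $p_0\ge1$ such that the transition density $\mathsf p_\tau$ of one free particle satisfies $\|\mathsf p_\tau(z',\cdot)\|_{C^1}\le\ve^{-p_0}$. We fix
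\[
\Lambda=\ve^{-p_0},\qquad h=\ve^{p_0+60},\qquad p=16(p_0+60).
\]
By \eqref{scal}, $R\le h^{16}$ and $N\ge ch^{-32}$.

Let $\varphi$ be a smooth product mollifier of width $h$ in $q$ and $h^2$ in $\theta$. Let $\mu_t=N^{-1}\sum_i\delta_{z_i(t)}$, and define
\[
f^N_t=(1-h)\,\varphi*\mu_t+h,\qquad F_t=\frac1N\sum_ib_i\,\varphi(\cdot-z_i),\qquad U_t=\frac1N\sum_iu_i\,\varphi(\cdot-z_i).
\]
We compare the configuration with its free prediction from time $t-\tau$. Set $\bar f_t=N^{-1}\sum_i\mathsf p_\tau(z_i(t-\tau),\cdot)$ for $t\ge\tau$ and $\bar f_t=1$ for $t<\tau$, and let
\begin{equation}\label{Xi}
\Xi_t=\|F_t-\bar f_t\,b[\bar f_t]\|_1+\|\varphi*\mu_t-\bar f_t\|_1 .
\end{equation}
Note that $\Xi_t\le C$.

\begin{proposition}\label{reduce}
Let $K\ge0$. Consider any initial law, a time interval $[0,T_N]$ with $T_N\le1/\ve$, and a law $\QQ$ with $H(\QQ|\PP)\le N\ve^{-3}$. There is an event $\mc G$ with $\QQ(\mc G^c)\le\ve^{20}$, on which $\int\Xi_t\,dt\le\ve^{23}$ and an admissible pair $(f,u)$ is defined, such that
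\begin{gather}
f_0=f_0^N,\qquad|f-f^N|\le h/2,\qquad f\,(b[f]+\ve u)=(1-h)(F+\ve U),\label{red1}\\
\EE_\QQ\big[1_{\mc G}\,\mc C(f,u)\big]\le(1+\ve)\frac{H(\QQ|\PP)-H(\QQ_0|\PP_0)}N+\ve^{18}.\label{red2}
\end{gather}
In particular, on $\mc G$ the distance between $x[f]$ and $x^N$ is at most $Ch\ve^{-2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: replacement of the interaction.} Under $\PP^0$, given the past up to time $t-\tau$, the $z_i(t)$ are independent with densities of $C^1$ norm at most $\Lambda$. Lemma \ref{poisson} gives, for $\beta\ge0$,
\[
\EE^0\big[e^{\beta N\Xi_t}\,\big|\,\mc F_{t-\tau}\big]\le\exp\big(CN(\beta\ve^{60}+\beta^2)\big).
\]
Iterate along the times $t_0+\tau,t_0+2\tau,\dots$, and average over $t_0\in[0,\tau)$ with Jensen's inequality. This yields
\[
\EE^0\exp\Big(\frac{\beta N}\tau\int_\tau^{T_N}\Xi_t\,dt\Big)\le\exp\Big(\frac{CN}{\ve\tau}(\beta\ve^{60}+\beta^2)\Big).
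\]
Taking $\beta=\ve^{25}$ we get $\PP^0(\int\Xi_t\,dt>\ve^{23})\le\exp(-N\ve^{-32}/4)$. Since $|b_i|\le K$, the first inequality in \eqref{ei} gives
\[
H(\QQ|\PP^0)\le2H(\QQ|\PP)+\log\EE^0\big[(d\PP/d\PP^0)^2\big]\le CN\ve^{-3}.
\]
The second one then gives $\QQ(\int\Xi_t\,dt>\ve^{23})\le C\ve^{29}$.

\emph{Step 2: the martingale.} The martingale part of $\varphi*\mu_t$ under $\QQ$ is
\[
M_t=-\frac{\sqrt2}{\ve N}\sum_i\int_0^t\pt\varphi(\cdot-z_i)\,d\tilde W_i .
\]
We have $H^4\subset C^2$ and $\|\varphi\|_{H^5}^2\le Ch^{-24}$. By Doob's inequality,
\[
\QQ\big(\sup_t\|M_t\|_{C^2}>h/2\big)\le C\ve^{-3}h^{-26}N^{-1}\le C\ve^{-3}h^6 .
\]
Let $\mc G$ be the complement of these two exceptional events.

\emph{Step 3: the equation.} On $\mc G$ set $f=f^N-(1-h)M$. This is a probability density. It satisfies $f\ge(1-h)\varphi*\mu+h/2$ and $f+|\nabla f|\le Ch^{-5}$. It\^o's formula gives
\[
\ve^2\partial_tf+\ve\,e\cdot\nabla f=\pt^2f-(1-h)\pt(F+\ve U)+s,
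\]
where
\[
\frac s{1-h}=\frac\ve N\sum_i\big(e-e(\theta_i)\big)\cdot\nabla\varphi(\cdot-z_i)-\ve\,e\cdot\nabla M+\pt^2M .
\]
Since $\varphi$ has angular width $h^2$ and $\|\nabla\varphi\|_1\le C/h$, we have $\|s_t\|_1\le Ch$. Define $u$ by the last identity in \eqref{red1}. Then $(f,u)$ is admissible.

We have $fu=(1-h)U+E/\ve$, where $E=(1-h)F-fb[f]$. Here $|E|\le2Kf$, and $\|E_t\|_1\le C(\Xi_t+h)$ by \eqref{lip}. So $\iint E^2/(\ve^2f)\le C\ve^{21}$. By the Cauchy--Schwarz inequality, $\int(1-h)^2U^2/f\le N^{-1}\sum_iu_i^2$. Now \eqref{red2} follows from \eqref{gir} and the inequality $(a+b)^2\le(1+\ve)a^2+2b^2/\ve$.
\end{proof}

\begin{lemma}\label{init}
If $\PP_0=(\bar\rho\,dz)^{\otimes N}$, then $\EE_{\QQ_0}H(f^N_0|\bar\rho)\le N^{-1}H(\QQ_0|\PP_0)+o(1)$, uniformly in $\QQ_0$.
\end{lemma}

\begin{proof}
Divide phase space into $n\le Ch^{-9}$ cells of diameter at most $h^3$. Let $\hat\mu$ and $\hat\rho$ be the cell averages of $\mu_0$ and $\bar\rho$. The histogram $\hat\mu$ takes at most $(N+1)^n$ values, and a value $\nu$ has $\PP_0$-probability at most $e^{-NH(\nu|\hat\rho)}$. By \eqref{ei},
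\[
N\,\EE_{\QQ_0}H(\hat\mu|\hat\rho)\le H(\QQ_0|\PP_0)+n\log(N+1),
\]
and the last term is $o(N)$. The densities $f_0^N$ and $(1-h)\varphi*\hat\mu+h$ take values in $[h,Ch^{-4}]$ and are $Ch$-close in $L^1$. By convexity, $\Ent(f_0^N)\le\Ent(\hat\mu)+Ch\log(1/h)$. Finally $\int f_0^N\log\bar\rho-\int\hat\mu\log\hat\rho\to0$ uniformly, because $\log\bar\rho$ is uniformly continuous.
\end{proof}

\subsection{From profiles to controlled particles}
Above the threshold our profiles need not be dynamically stable. We therefore use a feedback control which cancels the averaged interaction.

\begin{proposition}\label{follow}
Let $K\ge0$, let $g$ be a profile, and let $H(\QQ_0|\PP_0)\le CN$. Put
\[
\eta=\EE_{\QQ_0}H(f^N_0|g_0)+\ve^{10},\qquad\delta=\big(1+\ve^{-2}\|m_g\|_\infty^2\big)\sqrt\eta,
\]
and assume that $\delta\to0$. There is a law $\QQ$ with initial distribution $\QQ_0$ under which the distance between $x^N$ and $x[g]$ tends to zero in probability, and such that
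\begin{equation}\label{fol}
N^{-1}H(\QQ|\PP)\le N^{-1}H(\QQ_0|\PP_0)+\mc C(g,v)+C\sqrt\delta .
\end{equation}
If $\QQ_0=g_0^{\otimes N}$, then $\delta\le C\ve^3$.
\end{proposition}

\begin{proof}
Put $B=b[g]+\ve v$ and $\beta_t=B_t-b[\bar f_t+\ve^{30}]$. The field $\beta$ is bounded and adapted, and its Lipschitz constant in $z$ is at most $C\Lambda\ve^{-30}=C\ve^{30}/h$. Let $\QQ$ be the law with controls $u_i=\ve^{-1}\beta_t(z_i)$. Then $H(\QQ|\PP)\le CN\ve^{-2}$, so Proposition \ref{reduce} applies.

We work on $\mc G$. We have $|\ve U-\beta\,(\varphi*\mu)|\le C\ve^{30}\varphi*\mu$. By \eqref{lip},
\begin{equation}\label{fb}
\iint f\,\big|\beta-(B-b[f])\big|\le C\ve^{23}.
\end{equation}
With the bounds on $E$ above, this gives $(1-h)(F+\ve U)=fB+E'$, where $|E'|\le Cf$ and $\iint|E'|\le C\ve^{23}$. Up to $E'$ and $s$, the functions $f$ and $g$ thus solve the same linear equation, with drift $B$. For $\ell=\log(f/g)$ we find
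\[
\ve^2\frac d{dt}H(f|g)=-\int f(\pt\ell)^2+\int E'\pt\ell+\int s\,\ell .
\]
By Young's inequality,
\[
\Theta:=\sup_tH(f_t|g_t)+\ve^{-2}\iint f(\pt\ell)^2\le C\big(H(f_0^N|g_0)+\ve^{17}\big).
\]
Hence $\EE_\QQ[1_{\mc G}\Theta]\le C\eta$. Pinsker's inequality gives $\sup_t\|f_t-g_t\|_1\le C\sqrt\Theta$.

The ratio $\rho_f/\rho_g$ is a weighted angular average of $f/g$, and $c\le g\le C$. Therefore
\begin{equation}\label{osc}
\Big|m_f-\frac{\rho_f}{\rho_g}m_g\Big|\le C\av{|\pt(f/g)|}\le C\big(\rho_f\av{f(\pt\ell)^2}\big)^{1/2}.
\end{equation}
It follows that $\ve^{-1}\iint|m_f-m_g|\le C(1+\ve^{-1}\|m_g\|_\infty)\sqrt\Theta$. This proves the convergence of the paths.

It remains to estimate \eqref{gir}. By \eqref{fb} and the Lipschitz bound on $\beta$,
\[
\frac1N\sum_i\int u_i^2\,dt=\iint f\Big(v+\frac{b[g]-b[f]}\ve\Big)^2+O(\ve^{21})\qquad\text{on }\mc G .
\]
Here $\iint fv^2\le\iint gv^2+C\sqrt\Theta$. From \eqref{osc} and the bound $\rho_f|\kappa_N(\rho_f)-\kappa_N(\rho_g)|\le3K|\rho_f-\rho_g|$ we get
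\[
\ve^{-2}\iint f\,(b[g]-b[f])^2\le C\Theta+C\ve^{-2}\|m_g\|^2_\infty\sqrt\Theta .
\]
The expectation of this on $\mc G$ is at most $C\delta$. The event $\mc G^c$ contributes at most $C\ve^{18}$ to the cost. The Cauchy--Schwarz inequality now gives \eqref{fol}.

If $\QQ_0=g_0^{\otimes N}$, then $\EE\|f_0^N-g_0\|_1\le C(h\ve^{-2}+h^{-4}N^{-1/2})$. Also $H(f_0^N|g_0)\le C\log(1/\ve)\|f_0^N-g_0\|_1$. So $\eta\le2\ve^{10}$ and $\delta\le C\ve^3$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\emph{Upper bound.} Let $\mc K\subset\mc E$ be closed, and suppose that $-N^{-1}\log\PP(x^N\in\mc K)\to a<\infty$ along a subsequence. The conditioned law $\QQ=\PP(\cdot\,|\,x^N\in\mc K)$ satisfies $N^{-1}H(\QQ|\PP)\to a$. By Proposition \ref{reduce} and Lemma \ref{init}, some realization in $\mc G\cap\{x^N\in\mc K\}$ has
\[
H(f_0|\bar\rho)+\mc C(f,u)\le a+o(1).
\]
Proposition \ref{liminf}, applied to these realizations, gives $x\in\mc K$ with $I(x)\le a$.

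\emph{Lower bound.} Let $O$ be open. By Lemma \ref{dense} it is enough to consider a regular $x\in O$. Take the profile of Proposition \ref{limsup}, and $\QQ_0=g_0^{\otimes N}$. Proposition \ref{follow} gives $\QQ(x^N\in O)\to1$ and $\limsup N^{-1}H(\QQ|\PP)\le I(x)$. By \eqref{ei}, $\liminf N^{-1}\log\PP(x^N\in O)\ge-I(x)$.

\emph{Level sets.} Let $I(x_n)\le a$. By Lemma \ref{dense} and Proposition \ref{limsup}, there are $N_n\to\infty$ and admissible pairs $(g,v)$ at parameter $N_n$, with $x[g]$ within $1/n$ of $x_n$ and $H(g_0|\bar\rho)+\mc C(g,v)\le a+1/n$. By Proposition \ref{liminf}, a subsequence of $x_n$ converges to a point of $\{I\le a\}$. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $\PP$ be the stationary process and $T_N=\lfloor1/\ve\rfloor$. We use no information on $\nu_N$ other than invariance. Every admissible pair has $\Ent(f_0)\le p\log(1/\ve)$, so \eqref{ent} gives
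\begin{equation}\label{long}
\mc D_{[0,T_N]}\le C\log(1/\ve)+C\,\mc C(f,u).
\end{equation}

\emph{Upper bound.} Let $\mc K\subset\mc P$ be closed, and suppose that $-N^{-1}\log\nu_N(\pi^N\in\mc K)\to a<\infty$ along a subsequence. Condition $\PP$ on $\pi^N_{T_N}\in\mc K$. As above we get admissible pairs on $[0,T_N]$, with cost at most $a+o(1)$, whose final density is at distance $o(1)$ from $\mc K$.

Let $S_n=\mc D_{[T_N-n,T_N]}$ and $I_n=[T_N-n-1,T_N-n]$. Choose a time of minimal entropy in $I_n$. Then \eqref{ultra} and \eqref{ent} give
\[
S_n\le C+C(S_{n+1}-S_n+\ve)^{1/2}.
\]
So there is $S^*\ge1$, independent of $N$, such that $S_n\ge S^*$ implies $S_{n+1}\ge2S_n$. In view of \eqref{long}, $S_L<S^*$ for every fixed $L$ and all large $N$.

Fix $\delta\in(0,1)$ and an integer $L>1+S^*/\delta$. There is $n\in[1,L)$ with $\mc D_{I_n}\le\delta$, and along a subsequence $n$ does not depend on $N$. By \eqref{ultra} and \eqref{ent} on $I_n$, $\Ent(f_{T_N-n})\le C\sqrt\delta$. Apply Proposition \ref{liminf}, with $\bar\rho=1$, to the last $n$ units of time. The limit path ends in $\mc K$, has action at most $a$, and starts from a measure with $V\le\Ent\le C\sqrt\delta$. By \eqref{chain}, $\inf_{\mc K}V\le a+C\sqrt\delta$. Let $\delta\to0$.

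\emph{Lower bound.} We first show that
\begin{equation}\label{typ}
\EE_{\nu_N}\Ent(f^N)\to0 .
\end{equation}
Apply Proposition \ref{reduce} with $\QQ=\PP$. Sum \eqref{ultra} over unit intervals, and use Jensen's inequality, \eqref{long} and \eqref{red2}. This gives
\[
\EE\Big[1_{\mc G}\,\frac1{T_N}\int_0^{T_N}\Ent(f_t)\,dt\Big]\le C\big(\ve\log(1/\ve)\big)^{1/2}.
\]
On $\mc G$ we have $|\Ent(f_t^N)-\Ent(f_t)|\le Ch\log(1/\ve)$, and in any case $\Ent(f^N_t)\le C\log(1/\ve)$. Stationarity yields \eqref{typ}.

Since $V(e^{a\Delta}\pi)\le V(\pi)$, it suffices to treat neighbourhoods of a smooth positive density $\rho^*$. The uniformly parabolic equation $\partial_t\tilde\rho=\nabla\cdot(D(\tilde\rho)\nabla\tilde\rho)$ with $\tilde\rho_0=\rho^*$ has a smooth positive solution, which tends to $1$ in every $C^k$ \cite{LSU}. Reverse it on $[0,T_1]$. The reversed path has $j=D(\rho)\nabla\rho$, so its action is
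\[
\frac12\iint\frac{|\nabla\rho|^2}\rho=V(\rho^*)-V(\tilde\rho_{T_1}).
\]
Join $1$ to $\tilde\rho_{T_1}$ linearly in unit time, with $j=-\nabla\Delta^{-1}\partial_t\rho$. The action of this piece tends to zero as $T_1\to\infty$. Prolong the path by constants at both ends and mollify in time.

For any $\delta'>0$ we obtain a regular path from $1$ to $\rho^*$, with zero initial current and action at most $V(\rho^*)+\delta'$. Its profile in Proposition \ref{limsup} has $g_0=1$ and $m_g=O(\ve)$. By \eqref{typ}, Proposition \ref{follow} applies with $\QQ_0=\PP_0=\nu_N$. We conclude by \eqref{ei} and stationarity. \qed

\subsection{Proof of Theorem \ref{T3}}
(1) The upper bound for compact sets is Sanov's theorem for $\pi_0^N$. For the lower bound, Lemma \ref{dense} reduces us to a regular $x\in O$. Take the profile of Proposition \ref{collapse}, with $\delta$ so small that $x'\in O$, and let $\QQ_0=g_0^{\otimes N}$. Since $g_0\to\rho_0$ uniformly, Proposition \ref{follow} gives $\QQ(x^N\in O)\to1$ and
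\[
\limsup N^{-1}H(\QQ|\PP)\le H(\rho_0|\bar\rho)+\delta .
\]
Apply \eqref{ei} and let $\delta\to0$.

(2) Apply Proposition \ref{follow} to the profile of Proposition \ref{steer}, with $\QQ_0=\PP_0=G^{\otimes N}$. The event has $\QQ$-probability tending to one, and $H(\QQ|\PP)\le CN\ve$. Since $N\ve\to\infty$, \eqref{ei} gives the claim. \qed

\section{Future work and open questions}

\subsection{The ordered phase}
Theorem \ref{T3}(2) is only a lower bound. A matching upper bound at speed $N\ve$ would have to exclude cheaper mechanisms, such as the counter-propagating droplets studied in \cite{Granek}. We have not treated $K=2$. Nor have we treated $K>2$ with $\lambda<\infty$, where only the densities with $\kappa(\rho)>2$ are supercritical and phase coexistence is expected.

\subsection{Shorter persistence length}
The condition $R\le\ve^p$ makes the local statistics Poissonian with an error much smaller than $\ve$. When $R$ is comparable to $\ve$ and $\lambda<\infty$, correlations between neighbours should modify \eqref{coef}, and our method does not apply.

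\appendix

\section{Local Poisson statistics}\label{AA}

\begin{lemma}\label{poisson}
Let $z_1,\dots,z_N$ be independent, with densities $\mathsf p_i$ of $C^1$ norm at most $\Lambda$. Let $\bar f=N^{-1}\sum_i\mathsf p_i$, and define $\Xi$ by \eqref{Xi}. Then, for $\beta\ge0$,
\[
\EE\,e^{\beta N\Xi}\le\exp\big(CN(\beta\ve^{60}+\beta^2)\big).
\]
\end{lemma}

\begin{proof}
\emph{Bounded differences.} Cut the disc of radius $R$ around $q_j$ into six equal sectors. Particles in the same sector are neighbours, so $\sum_{i\in\mc V_j}1/\mc N_i\le6$ in every configuration. Removing particle $j$ changes $b_i$ by at most $2K/\mc N_i$ for $i\in\mc V_j\setminus\{j\}$, and leaves the other $b_i$ unchanged. Hence moving one particle changes $(b_i)_i$ by at most $C$ in $\ell^1$. It changes $\Xi$ by at most $C/N$, and it changes $F(z)$ and $\varphi*\mu(z)$ by at most $Ch^{-4}/N$. By McDiarmid's inequality it suffices to prove $\EE\,\Xi\le C\ve^{60}$. The Efron--Stein inequality gives
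\[
\EE\|F-\EE F\|_1+\EE\|\varphi*\mu-\varphi*\bar f\|_1\le Ch^{-4}N^{-1/2}\le Ch .
\]

\emph{The mean torque.} Fix $z=(q,\theta)$, and let $B$ be the disc of radius $R$ around $q$. Put $\alpha_k=\PP(q_k\in B)$, so that $\alpha_k\le\alpha:=\pi R^2\Lambda$. Let $\bar f^R$ be the spatial average of $\bar f$ over discs of radius $R$, and $x=\sum_k\alpha_k=\lambda_N\rho_{\bar f^R}(q)$. Since $1/(2+n)=\int_0^1(1-y)^{n+1}dy$, independence gives
\[
\EE[b_i\,|\,z_i=z]=K\sum_{j\ne i}\Big(e^\perp(\theta)\cdot\int_Bm_{\mathsf p_j}\Big)\int_0^1(1-y)\prod_{k\ne i,j}(1-y\alpha_k)\,dy .
\]
The product lies between $e^{-xy(1+\alpha)}$ and $e^{-xy+2\alpha}$. As $\chi$ is increasing, the last integral is $(1+O(\alpha))\chi(x)/x$, uniformly in $x$. We also have $|\int_Bm_{\mathsf p_j}|\le\alpha_j$, $\chi\le1$ and $\chi(x)\le x$. Therefore
\[
\EE[b_i\,|\,z_i=z]=b[\bar f^R](z)+O(\alpha),\qquad\big\|\EE F-\varphi*(\bar f\,b[\bar f^R])\big\|_1\le C\alpha .
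\]

\emph{Conclusion.} By \eqref{lip}, replacing $\bar f^R$ by $\bar f$ costs at most $C\Lambda R$. The map $f\mapsto fb[f]$ commutes with translations in $q$ and in $\theta$. So \eqref{lip} also gives $\|\varphi*(\bar fb[\bar f])-\bar fb[\bar f]\|_1\le C\Lambda h$, and likewise $\|\varphi*\bar f-\bar f\|_1\le C\Lambda h$. Since $\Lambda h=\ve^{60}$, the proof is complete.
\end{proof}

\section{Neutral sound waves: proof of Lemma \ref{hopf}}\label{AB}

Let $k,c>0$ and $a_n=\av{\psi\cos n\theta}$. For even $\psi$, the equation $L_{k,c}\psi=0$ is equivalent to
\begin{gather}
a_1=ca_0,\qquad a_0+a_2=\Big(2c-i\,\frac{K-2}k\Big)a_1,\label{low}\\
a_{n-1}+a_{n+1}=(2c+i\gamma_n)a_n,\qquad\gamma_n=\frac{2n^2}k,\qquad n\ge2 .\label{rec}
\end{gather}
Let $\mathsf A$ be the adjacency operator of the path graph $\{2,3,\dots\}$. Then \eqref{rec} reads $(2c-\mathsf A+i\,\mathrm{diag}(\gamma_n))a=a_1\delta_2$. This operator has a bounded real part, and its imaginary part is at least $8/k$. So its inverse has norm at most $k/8$ and depends continuously on $(k,c)$.

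Let $(a_n)$ be the $\ell^2$ solution of \eqref{rec} with $a_1=1$. By \eqref{rec} it decays faster than any power, and no two consecutive terms vanish. Write $a_{n+1}\bar a_n=x_n-iy_n$ and $P_n=|a_n|^2$, so that $a_2=x_1-iy_1$. A solution of \eqref{low}--\eqref{rec} with $a_1=0$ is trivial. Hence $L_{k,c}$ has a non-trivial even kernel if and only if
\begin{equation}\label{disp}
F_1:=x_1-2c+\frac1c=0,\qquad F_2:=ky_1-(K-2)=0 .
\end{equation}

Multiplying \eqref{rec} by $\bar a_n$ gives, for $n\ge2$,
\begin{equation}\label{xy}
x_{n-1}+x_n=2cP_n,\qquad y_{n-1}-y_n=\gamma_nP_n .
\end{equation}
In particular $y_n=\sum_{l>n}\gamma_lP_l>0$. Multiplying \eqref{rec} by $\bar a_{n-1}-\bar a_{n+1}$ and taking real parts gives
\[
P_{n-1}-P_{n+1}=2c(x_{n-1}-x_n)+\gamma_n(y_{n-1}+y_n).
\]
Thus $E_n=P_n+P_{n+1}-2cx_n$ is strictly decreasing. We now find the signs of $F_1$ and $F_2$ on the boundary of the strip $k>0$, $1/\sqrt2\le c\le1$.

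\emph{The side $c=1/\sqrt2$.} Here $4c^2=2$, so \eqref{xy} gives $E_{n-1}+E_n=P_{n-1}+P_{n+1}$. Hence
\[
F_1=x_1=2c\,(P_2-P_3+P_4-P_5+\cdots)=2c\sum_{l\ge0}(E_{4l+2}-E_{4l+4})>0 .
\]

\emph{The side $c=1$.} Summing the first identity in \eqref{xy} gives $x_1=|a_2|^2+\sum_{n\ge2}|a_{n+1}-a_n|^2>x_1^2$. So $x_1<1$ and $F_1<0$.

\emph{Small $k$.} We have $ky_1\le k|a_2|\le k^2/8$, so $F_2<0$.

\emph{Large $k$.} We claim that $ky_1=2\sum_{n\ge2}n^2P_n\to\infty$ as $k\to\infty$, uniformly in $c\in[1/\sqrt2,1]$. Otherwise a coordinatewise limit gives a square summable sequence with $a_1=1$ and $a_{n-1}+a_{n+1}=2c_*a_n$, for some $c_*\in(0,1]$. No non-zero solution of this recurrence tends to zero. So $F_2>0$ for large $k$.

By the Poincar\'e--Miranda theorem, \eqref{disp} has a solution in the strip. By the last two cases, the set of these solutions is compact. Choose one with the largest $k$, and let $\psi_1$ be the corresponding element of the kernel. It has $c>1/\sqrt2$, and therefore
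\[
\re\av{\psi_1\cos2\theta}=x_1=2c-1/c>0 .
\]
By maximality $(2k,c)$ does not solve \eqref{disp}, so $L_{2k,c}$ is injective on even functions. The Fredholm alternative and elliptic regularity show that it is invertible on smooth even functions. \qed

\end{document}
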